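\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\title{Commutators in free skew fields via linear pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klep and Vol\v{c}i\v{c} proved that, in a free skew field of characteristic 0, the traces of matrix evaluations detect sums of additive commutators, and their determinants detect products of multiplicative commutators. We give a short proof of both statements from one elementary observation about two linear pencils with equal determinants. It is applied over the ground field for the multiplicative statement, and over the dual numbers for the additive one. The proof needs no cyclic homology, no factorisation theory of free algebras and no irreducibility theorem for generic determinants.
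\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s:intro}

The trace of an additive commutator of matrices is zero, and the determinant of a multiplicative commutator is one. Converse statements go back to Shoda \cite{Sho37} and to Albert and Muckenhoupt \cite{AM57}. For an abstract algebra, one can ask whether matrix representations suffice to recognise sums of commutators. They do for the free algebra \cite{KS08,BK09}, and Safonkin \cite{Saf26} studied how this property behaves under free products.

Klep and Vol\v{c}i\v{c} \cite{KV26} recently settled the additive and the multiplicative question for the free skew field, by two unrelated methods. For traces, they prove a lifting lemma for cyclic cocycles using Goodwillie's theorem on cyclic homology. They deduce a criterion for rational power series, and transfer it to the free skew field by Morita invariance and a specialisation argument. For determinants, they descend from the algebraic closure of the ground field and combine two substantial results: Cohn's computation of the abelianised multiplicative group by means of divisors \cite[Section 7.10]{Coh06}, and the irreducibility theorems for generic determinants of Helton, Klep and Vol\v{c}i\v{c} \cite{HKV22}.

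We know of no other proof. The trace and determinant conditions reappear in the preprint \cite{Eig26} on eigenvalue relations, of which we have seen only excerpts. The purpose of this note is to derive both halves of the theorem from a single computation with pencils and classical facts about finite-dimensional algebras.

\subsection{Notation}
We fix a field $\kk$ of characteristic 0, and write $U$ for the free skew field over $\kk$ on $x_1,\dots,x_g$. The domain $\dom r$ of $r\in U$ is a set of $g$-tuples of square matrices over $\kk$; its definition is recalled in Section~\ref{s:prelim}. The sums of elements $ab-ba$ form the $\kk$-subspace $[U,U]$, and $(U^\times)'$ is the commutator subgroup of $U^\times$. Algebras and subalgebras are unital, and tensor products are over $\kk$. For a square matrix over any ring, $\tr$ is the sum of the diagonal entries.

\subsection{Main result}

\begin{mainthm}[{Klep and Vol\v{c}i\v{c} \cite[Theorems 3.4 and 4.3]{KV26}}]\label{t:main}
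For every $r\in U$,
\begin{enumerate}[\rm (a)]
\item $r\in[U,U]$ if and only if $\tr r(X)=0$ for all $X\in\dom r$;
\item $r\in(U^\times)'$ if and only if $\det r(X)=1$ for all $X\in\dom r$.
\end{enumerate}
\end{mainthm}

The two parts appear below as Theorems~\ref{t:add} and~\ref{t:mult}. To outline the argument, write $r=c^\intercal L^{-1}b$ with a linear pencil $L$ and scalar vectors $b,c$. The trace condition and the determinant condition say, respectively, that the pencils
\[
L\ \text{ and }\ L+\eps bc^\intercal\quad(\eps^2=0),
\qquad\qquad
\begin{pmatrix}L&0\\0&1\end{pmatrix}\ \text{ and }\ \begin{pmatrix}L&b\\-c^\intercal&0\end{pmatrix}
\]
have equal determinants at matrix points. Once the pencils are normalised at a point of size $m$, their coefficients define two representations with the same character (Proposition~\ref{p:pencil}). In case (a), a logarithmic derivative then shows that $mr\in[U,U]$. In case (b), the representations have the same composition factors, and the Dieudonn\'e determinant shows that $r^m\in(U^\times)'$. Two consecutive values of $m$ finish the proof.

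Besides the description of $U$ by rational expressions, we quote four textbook results, each stated where it is used. They are Amitsur's theorem on generic matrices, Wedderburn's principal theorem, the determination of composition factors by characters, and the basic properties of the Dieudonn\'e determinant.

Several ingredients have precedents. The proof of (a) in \cite{KV26} also works around a matrix point and ends with a division by its size. It uses Wedderburn's theorem, as well as a derivation with traceless values, which corresponds to the hypothesis of our Proposition~\ref{p:chi}. The passage from determinants of monic pencils over a field to traces of words is in the appendix to \cite{KV17} by Procesi and \v{S}penko. Triangularising the coefficients of a pencil is a basic tool in \cite{KV17}, and Ramani \cite{Ram26} compares the resulting composition factors with Cohn's divisors for matrices invertible at a scalar point. What we add is the common reduction of (a) and (b), the direct proof of Proposition~\ref{p:chi} in place of the homological argument, and the use of consecutive sizes in place of the structure theory of $U^\times/(U^\times)'$.

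We do not revisit the applications to norms and spectra in \cite{KV26}, or the independent result there on products of additive commutators.

\subsection{Use of artificial intelligence}
This note, including its proofs, was written by Claude, an AI model developed by Anthropic.

\section{Preliminaries}\label{s:prelim}

A \emph{point of size $n$} is a tuple $Z\in(\kk^{n\times n})^g$. A \emph{rational expression} $\fr$ is built from scalars and the variables $x_i$ by addition, multiplication and inversion. The points of size $n$ at which all its inversions can be carried out form a Zariski open set $\dom_n\fr$. We put $\dom\fr=\bigcup_n\dom_n\fr$, and call $\fr$ \emph{nondegenerate} if this set is nonempty. Evaluation commutes with direct sums of points.

The elements of $U$ are the classes of nondegenerate expressions, two expressions being identified when they agree wherever both are defined. The operations of $U$ are induced by those on expressions; see \cite[Section 2]{KVV12}. The set $\dom r$ is the union of the domains of the expressions representing $r$.

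Let $C$ be a commutative $\kk$-algebra. A $d\times d$ \emph{pencil over $C$} is a matrix
\[
L=L_0+\sum_{i=1}^gL_ix_i\in(C\otimes U)^{d\times d},\qquad L_i\in C^{d\times d}.
\]
Its value at a point $Z$ of size $n$ is $L(Z)=L_0\otimes I_n+\sum_{i=1}^gL_i\otimes Z_i$. The pencil $L\otimes I_m$, with coefficients $L_i\otimes I_m$, is conjugate by a permutation matrix to the direct sum of $m$ copies of $L$.

The next two lemmas are well known, and we include their short proofs. The first is the usual linearisation; compare \cite[Chapter 7]{Coh06} and \cite{HW15}.

\begin{lemma}\label{l:lin}
Let $\fr$ be a nondegenerate expression representing $r\in U$. There are a $d\times d$ pencil $L$ over $\kk$, invertible over $U$, and $b,c\in\kk^d$ such that $r=c^\intercal L^{-1}b$,
\[
\dom\fr=\{Z\colon\det L(Z)\ne0\},\qquad
\fr(Z)=(c^\intercal\otimes I)L(Z)^{-1}(b\otimes I)\quad\text{for }Z\in\dom\fr.
\]
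\end{lemma}

\begin{proof}
We use induction on $\fr$. A scalar or a variable $f$ is the upper right entry of the inverse of $\left(\begin{smallmatrix}1&-f\\0&1\end{smallmatrix}\right)$. If $(c,L,b)$ and $(\tilde c,\tilde L,\tilde b)$ serve for two expressions, then their sum and product are given by
\[
\begin{pmatrix}c^\intercal&\tilde c^\intercal\end{pmatrix}
\begin{pmatrix}L&0\\0&\tilde L\end{pmatrix}^{-1}
\begin{pmatrix}b\\\tilde b\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}c^\intercal&0\end{pmatrix}
\begin{pmatrix}L&-b\tilde c^\intercal\\0&\tilde L\end{pmatrix}^{-1}
\begin{pmatrix}0\\\tilde b\end{pmatrix}.
\]
For the inverse, we use the factorisation
\begin{equation}\label{e:schur}
M=\begin{pmatrix}L&b\\-c^\intercal&0\end{pmatrix}
=\begin{pmatrix}I&0\\-c^\intercal L^{-1}&1\end{pmatrix}
\begin{pmatrix}L&b\\0&c^\intercal L^{-1}b\end{pmatrix},
\end{equation}
which holds over $U$ and at every point where $L$ is invertible. In either setting, $M$ is invertible exactly when $c^\intercal L^{-1}b$ is, and then $(c^\intercal L^{-1}b)^{-1}$ is the lower right corner of $M^{-1}$. So we may take the pencil $L\oplus M$, with both vectors equal to the last standard basis vector.
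\end{proof}

The divisibility of the rank in the next proof is the regularity lemma of \cite{IQS17}. A better bound on $n$ is given in \cite[Theorem 1.8]{DM17}.

\begin{lemma}\label{l:large}
If $\fr$ is nondegenerate, then $\dom_n\fr\neq\emptyset$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Take $L$ and $d$ from Lemma~\ref{l:lin}, a point $X\in\dom_m\fr$, and $n\ge dm$. Let $\Omega$ be a $g$-tuple of $n\times n$ matrices whose entries are independent commuting indeterminates $\omega$. Amitsur's theorem \cite[Section 3.2]{Row80} says that the $\kk$-algebra generated by $\Omega$ lies in a skew subfield of $\kk(\omega)^{n\times n}$. By Gaussian elimination over this skew field, the rank of $L(\Omega)$ over $\kk(\omega)$ is a multiple of $n$. Specialising $\Omega$ to the direct sum of $\lfloor n/m\rfloor$ copies of $X$ and a zero block shows that this rank exceeds $d(n-m)\ge(d-1)n$. Hence $\det L(\Omega)$ is a nonzero polynomial. As $\kk$ is infinite, it is nonzero at some point of size $n$.
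\end{proof}

\section{Pencils with equal determinants}\label{s:pencil}

This section contains the step shared by both parts of Theorem~\ref{t:main}. Here $C$ is any commutative $\kk$-algebra. For a tuple $A=(A_0,\dots,A_g)$ of square matrices and a word $w=j_1\cdots j_s$ in the letters $0,\dots,g$, we write $w(A)=A_{j_1}\cdots A_{j_s}$. We also set $x_0=1$.

\begin{lemma}\label{l:words}
Let $A,B\in(C^{N\times N})^{g+1}$, and suppose that
\begin{equation}\label{e:monic}
\det\Bigl(I-\sum_{j=0}^gA_j\otimes Y_j\Bigr)=\det\Bigl(I-\sum_{j=0}^gB_j\otimes Y_j\Bigr)
\end{equation}
for all $s\ge1$ and $Y_0,\dots,Y_g\in\kk^{s\times s}$. Then $\tr w(A)=\tr w(B)$ for every word $w$.
\end{lemma}

\begin{proof}
The claim is trivial for the empty word. Let $w=j_1\cdots j_s$ and $t\in\kk$. Define $Y$ in terms of the $s\times s$ matrix units $e_{pq}$ by requiring that
\[
\sum_jA_j\otimes Y_j=A_{j_1}\otimes e_{12}+\dots+A_{j_{s-1}}\otimes e_{s-1,s}+tA_{j_s}\otimes e_{s1}
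\]
hold identically in $A$. View $I-\sum_jA_j\otimes Y_j$ as an $s\times s$ block matrix. Its last $s-1$ block rows and columns form a unitriangular matrix, whose Schur complement is $I-t\,w(A)$. The same applies to $B$, so $\det(I-t\,w(A))=\det(I-t\,w(B))$ for all $t\in\kk$. Since $\kk$ is infinite, we may compare the coefficients of $t$.
\end{proof}

\begin{proposition}\label{p:pencil}
Let $L,M$ be $d\times d$ pencils over $C$, and let $X$ be a point of size $m$ at which $L$ is invertible. Suppose that $\det L(Z)=\det M(Z)$ for all points $Z$ of size divisible by $m$. Then $M(X)$ is invertible, and there are $A,B\in(C^{dm\times dm})^{g+1}$ such that
\begin{equation}\label{e:normal}
L\otimes I_m=L(X)\Bigl(I-\sum_{j=0}^gA_jx_j\Bigr),\qquad
M\otimes I_m=M(X)\Bigl(I-\sum_{j=0}^gB_jx_j\Bigr),
\end{equation}
and $\tr w(A)=\tr w(B)$ for every word $w$. If $L$ is a pencil over $\kk$, then the $A_j$ have entries in $\kk$.
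\end{proposition}

\begin{proof}
The matrix $M(X)$ is invertible because $\det M(X)=\det L(X)$. Put
\[
A_0=L(X)^{-1}\sum_{i=1}^gL_i\otimes X_i,\qquad
A_i=-L(X)^{-1}(L_i\otimes I_m)\quad(1\le i\le g),
\]
and define $B$ from $M$ by the same formulas. Multiplying out gives \eqref{e:normal}. For $Y_0,\dots,Y_g\in\kk^{s\times s}$, consider the point $Z$ of size $ms$ with
\[
Z_i=X_i\otimes(I_s-Y_0)+I_m\otimes Y_i.
\]
Then
\[
L(Z)=\bigl(L(X)\otimes I_s\bigr)\Bigl(I-\sum_{j=0}^gA_j\otimes Y_j\Bigr),
\]
and likewise for $M$ and $B$. Taking determinants and cancelling the unit $(\det L(X))^s=(\det M(X))^s$ gives \eqref{e:monic}, so Lemma~\ref{l:words} applies.
\end{proof}

\section{Additive commutators}\label{s:add}

We now prove Theorem~\ref{t:main}(a) by taking for $C$ the dual numbers $\kk[\eps]$, where $\eps^2=0$. Put $U[\eps]=\kk[\eps]\otimes U$, and identify $U[\eps]^{N\times N}$ with $\kk[\eps]^{N\times N}\otimes U$.

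For $P,Q\in U^{N\times N}$, the matrix $P+\eps Q$ is invertible exactly when $P$ is. Define the \emph{logarithmic derivative}
\[
\chi\colon\GL_N(U[\eps])\longrightarrow U/[U,U],\qquad
\chi(P+\eps Q)=\tr(P^{-1}Q)+[U,U].
\]
This is the standard map relating infinitesimal $K_1$ to traces; see \cite{Hen19} for the general theory. We only need that it is a group homomorphism. Indeed, $\tr(PQ)\equiv\tr(QP)$ modulo $[U,U]$, and therefore
\[
\tr\bigl((P_1P_2)^{-1}(Q_1P_2+P_1Q_2)\bigr)\equiv\tr(P_1^{-1}Q_1)+\tr(P_2^{-1}Q_2).
\]

\begin{proposition}\label{p:chi}
Let $E$ be a $\kk$-subalgebra of $\kk[\eps]^{N\times N}$ such that $\tr a\in\kk$ for all $a\in E$. If $G\in E\otimes U$ is invertible in $U[\eps]^{N\times N}$, then $\chi(G)=0$.
\end{proposition}

\begin{proof}
Left multiplication by $G$ is an injective endomorphism of the finite-dimensional right $U$-vector space $E\otimes U$. It is therefore surjective, so $G^{-1}\in E\otimes U$.

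Since $E$ is finite-dimensional over a field of characteristic 0, Wedderburn's principal theorem \cite[Section 11.6]{Pie82} gives $E=S\oplus J$, with $S$ a semisimple subalgebra and $J$ a nilpotent ideal. The projection $E\otimes U\to S\otimes U$ is a ring homomorphism with nilpotent kernel $J\otimes U$. If $H$ denotes the image of $G$, then
\[
G=H(I-V),\qquad H\in(S\otimes U)^\times,\quad V\in J\otimes U.
\]
We show that $\chi$ vanishes on each factor.

Write a bar for reduction modulo $\eps$, and let $a\in S$ act on $\kk^N$ as $\bar a$. The reduction map $\kk[\eps]^N\to\kk^N$ is then a surjection of $S$-modules. It splits because $S$ is semisimple, and a splitting has the form $v\mapsto(I+\eps T)v$ with $T\in\kk^{N\times N}$. Thus $a=(I+\eps T)\bar a(I+\eps T)^{-1}$ for all $a\in S$. Tensoring with $U$ shows that $H$ is conjugate to $\bar H\in\GL_N(U)$, whence $\chi(H)=\chi(\bar H)=0$.

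Next write $V=P+\eps Q$ with $P,Q\in U^{N\times N}$. For $j\ge1$ we have $V^j\in E\otimes U$, so $\tr V^j\in U$ by the hypothesis on $E$. The coefficient of $\eps$ in $\tr V^j$ therefore vanishes:
\[
0=\sum_{i=0}^{j-1}\tr(P^iQP^{j-1-i})\equiv j\tr(P^{j-1}Q)\pmod{[U,U]}.
\]
Hence $\tr(P^{j-1}Q)\in[U,U]$ for all $j\geq 1$. As $P$ is nilpotent, $\chi(I-V)$ is the class of the finite sum $-\sum_{j\ge1}\tr(P^{j-1}Q)$, and so it is zero.
\end{proof}

\begin{theorem}\label{t:add}
An element $r\in U$ lies in $[U,U]$ if and only if $\tr r=0$ on $\dom r$.
\end{theorem}

\begin{proof}
$(\Rightarrow)$ The function $r$ is represented by a sum $\fs$ of commutators of expressions, and $\tr\fs=0$ on $\dom\fs$. Let $\fr$ be any representative of $r$, and let $X\in\dom_n\fr$. For all large $p$, the set $\dom_{pn}\fs$ is Zariski dense by Lemma~\ref{l:large}, so $\tr\fr=0$ on $\dom_{pn}\fr$. Evaluating at $X^{\oplus p}$ gives $p\tr r(X)=0$.

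$(\Leftarrow)$ Choose a representative $\fr$ of $r$, a point $X\in\dom_m\fr$, and $L,b,c$ as in Lemma~\ref{l:lin}. Consider the pencil $M=L+\eps bc^\intercal$ over $\kk[\eps]$, which is invertible over $U[\eps]$. For $Z\in\dom\fr$,
\[
\tr\bigl(L(Z)^{-1}(bc^\intercal\otimes I)\bigr)=\tr r(Z)=0.
\]
This has two consequences. First, $\chi(M(X))=0$. Second, $\det M(Z)=\det L(Z)$ on $\dom\fr$, because $\det(I+\eps T)=1+\eps\tr T$ for every matrix $T$ over $\kk$. The latter equality extends to all points of size divisible by $m$, since $\dom_{ms}\fr$ contains $X^{\oplus s}$ and is therefore Zariski dense.

Proposition~\ref{p:pencil} now gives
\[
M\otimes I_m=M(X)\,G,\qquad G=I-\sum_{j=0}^gB_jx_j,
\]
where $\tr w(B)=\tr w(A)\in\kk$ for every word $w$. The matrix $G$ is invertible, and Proposition~\ref{p:chi} applies to the $\kk$-algebra generated by $B_0,\dots,B_g$. Hence
\[
\chi(M\otimes I_m)=\chi(M(X))+\chi(G)=0.
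\]
By the definition of $\chi$, the left-hand side is the class of $m\tr(L^{-1}bc^\intercal)=m\,c^\intercal L^{-1}b=mr$. Thus $r\in[U,U]$.
\end{proof}

\section{Multiplicative commutators}\label{s:mult}

For Theorem~\ref{t:main}(b) we take $C=\kk$ and replace $\chi$ by the Dieudonn\'e determinant \cite{Die43}; see also \cite[\S20]{Dra83}. Write $[u]$ for the class of $u\in U^\times$ modulo $(U^\times)'$. The Dieudonn\'e determinant is a family of group homomorphisms
\[
\Det\colon\GL_N(U)\longrightarrow U^\times/(U^\times)'
\]
such that $\Det u=[u]$ for $N=1$, and $\Det P=[\det P]$ for $P\in\GL_N(\kk)$. Its value on a block triangular matrix is the product of its values on the diagonal blocks.

\begin{proposition}\label{p:Det}
Let $A,B\in(\kk^{N\times N})^{g+1}$ satisfy $\tr w(A)=\tr w(B)$ for every word $w$. If $I-\sum_jA_jx_j$ and $I-\sum_jB_jx_j$ are invertible over $U$, then they have the same Dieudonn\'e determinant.
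\end{proposition}

\begin{proof}
The algebra generated by the matrices $A_j\oplus B_j$ acts on $\kk^N$ in two ways, with the same character. In characteristic 0, the character of a finite-dimensional module determines its composition factors and their multiplicities \cite[Theorem 7.19]{Lam01}. So, after conjugation by two matrices in $\GL_N(\kk)$, the tuples $A$ and $B$ are block upper triangular, with the same diagonal blocks up to order. The same then holds for the two pencils, and the claim follows.
\end{proof}

\begin{theorem}\label{t:mult}
An element $r\in U$ lies in $(U^\times)'$ if and only if $\det r=1$ on $\dom r$.
\end{theorem}

\begin{proof}
$(\Rightarrow)$ The function $r$ is represented by a product $\fs$ of multiplicative commutators of expressions, and $\det\fs=1$ on $\dom\fs$. For $X\in\dom r$, the density argument at the start of the proof of Theorem~\ref{t:add} gives $(\det r(X))^p=1$ for all large $p$. Hence $\det r(X)=1$.

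$(\Leftarrow)$ The hypothesis forces $r\ne0$. Choose a representative $\fr$ of $r$, and $L,b,c$ as in Lemma~\ref{l:lin}. Put
\[
K=\begin{pmatrix}L&0\\0&1\end{pmatrix},\qquad
M=\begin{pmatrix}L&b\\-c^\intercal&0\end{pmatrix}.
\]
By \eqref{e:schur}, both pencils are invertible over $U$, and
\[
\Det M=[r]\Det K,\qquad
\det M(Z)=\det r(Z)\det K(Z)=\det K(Z)\quad\text{for }Z\in\dom\fr.
\]

Let $X\in\dom_m\fr$. By Zariski density, $\det M(Z)=\det K(Z)$ at all points of size divisible by $m$. Apply Proposition~\ref{p:pencil} to $K$ and $M$, and take Dieudonn\'e determinants in \eqref{e:normal}. The constant factors contribute $[\det K(X)]=[\det M(X)]$, and the remaining factors contribute equally by Proposition~\ref{p:Det}. Therefore $(\Det K)^m=(\Det M)^m$, that is,
\[
[r]^m=1\qquad\text{whenever }\dom_m\fr\neq\emptyset.
\]
By Lemma~\ref{l:large}, this holds for two consecutive integers $m$. Hence $[r]=1$.
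\end{proof}

\end{document}
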